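\documentstyle[preprint,aps]{revtex}
\draft
\begin{document}
\title{Ferromagnetic and Polar Bose Condensates of Arbitrary Spin}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The sign of one difference of scattering lengths decides whether a spin-1 condensate is ferromagnetic or polar. We show that for every integer spin $f$ these remain the only two possibilities on an explicit open set of interactions. Deciding between them, however, is NP-hard when $f$ is arbitrary. The number of distinct ground states grows at least exponentially in a power of $f$. For large $f$, every distribution of spin directions is approximated by a ground state, and there are ground states with no symmetry at all.
\end{abstract}

Optical traps have made it possible to condense atoms of spin $f=1,2,3,6$ and $8$. The theory of these condensates began with Ho, and with Ohmi and Machida\cite{Ho}. Ho wrote down the contact interaction for any $f$ in terms of the scattering lengths $a_F$ of the channels with total spin $F$. For $f=1$ he found a ferromagnet when $a_0>a_2$ and a polar state when $a_2>a_0$. The phase diagram was later obtained for $f=2$\cite{spin2} and, partly by numerical means, for $f=3$\cite{spin3,KU}. For general $f$ one knows the stationary states enforced by symmetry\cite{inert}, an inequality between magnetization and singlet amplitude\cite{Takahashi}, and linear conditions on the $a_F$ that suffice for ferromagnetism\cite{WeiZhen}. The systematic search of Ref.\cite{KU} assumes that the ground state keeps some symmetry, as all those found for $f\leq 3$ do.

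Here we ask what becomes of Ho's criterion at arbitrary spin. The alternative between ferromagnetic and polar order survives, but no efficient rule for deciding it exists unless P$=$NP. Optimizing over product states is known to be hard for general couplings\cite{Gurvits}, and the Hartree-Fock problem is hard even with translation symmetry\cite{WZ}. Those results do not apply here, because rotational invariance leaves only $f+1$ couplings.

We work with Ho's mean field theory at zero magnetic field. A normalized spinor $\zeta$ is called {\em ferromagnetic} if $|\langle{\bf F}\rangle|=f$. It is called {\em polar} if it is invariant under time reversal up to a phase, in which case $\langle{\bf F}\rangle=0$. With ${\cal P}_F$ the projector on pair spin $F$, we define
\begin{equation}
\Lambda=\frac{{\bf F}_1\cdot{\bf F}_2}{f^2},\qquad
W=1-\Lambda-(2f+1){\cal P}_0,\qquad
Q_\zeta({\bf n})=(2f+1)|\langle{\bf n}|\zeta\rangle|^2 .
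\end{equation}
Here $|{\bf n}\rangle$ is the state fully polarized along ${\bf n}$. The function $Q_\zeta$, which we call the spin distribution, is a probability density for the normalized measure $d{\bf n}$ on the sphere.

We shall prove the following.

\noindent{\bf (1)} Let $V=\sum_{F\,{\rm even}}v_F{\cal P}_F$ be any interaction, and let $\Delta=\max v_F-\min v_F$. Let $e_{\rm fer}=v_{2f}$ be its energy in the ferromagnet, $e_{\rm pol}$ its lowest energy among polar states, and $e_{\rm cat}$ its energy in the polar state $(|f\rangle+|{-f}\rangle)/\sqrt2$. Suppose that $\gamma\equiv|e_{\rm cat}-e_{\rm fer}|>0$ and
\begin{equation}
C\geq 25f\Delta^3/\gamma^2 . \label{C}
\end{equation}
Then every ground state of $V+CW$ is ferromagnetic or polar. It is ferromagnetic when $e_{\rm fer}<e_{\rm pol}$ and polar when $e_{\rm fer}>e_{\rm pol}$. For $f=1$ one has $W=0$, and this is Ho's criterion.

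\noindent{\bf (2)} Given $f$ and the $a_F$, it is NP-hard to tell a ferromagnetic from a polar ground state. This holds even if one of the two is guaranteed to occur, all $a_F$ lie within one percent of a common positive value, and relative changes of size $f^{-3}$ in the $a_F$ do not affect the answer. Moreover, for large $f$ there are at least
\begin{equation}
\exp\left[c\,(f/\ln f)^{1/6}\right] \label{count}
\end{equation}
polar ground states, for suitable scattering lengths, whose spin distributions differ pairwise by more than $1/7$ in $L^1$ norm however they are rotated. Here $c>0$ is a constant.

\noindent{\bf (3)} Let $\mu_0$ be any probability distribution on the sphere, and let $\epsilon>0$. For every sufficiently large $f$ there is an open set of positive scattering lengths on which the spin distribution of each ground state is within $\epsilon$, in Wasserstein distance, of a rotated or reflected copy of $\mu_0$. If $\mu_0$ is even under ${\bf n}\to-{\bf n}$, these ground states can be made polar. In particular, for all large $f$ there are ground states that break gauge, rotation and time reversal symmetry completely.

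{\em Energy of a Spin-$f$ Condensate}: For an interaction $V$, write $E_V(\zeta)=\langle\zeta\otimes\zeta|V|\zeta\otimes\zeta\rangle$. The physical interaction is $V=\sum_F g_F{\cal P}_F$ with $g_F=4\pi\hbar^2a_F/M>0$. A condensate $\Psi=\sqrt n\,\zeta$ in a trap $U$ has energy
\begin{equation}
\int d{\bf r}\left[\frac{\hbar^2}{2M}\left(|\nabla\sqrt n|^2+n|\nabla\zeta|^2\right)+Un+\frac{n^2}{2}E_V(\zeta)\right].
\end{equation}
This is smallest when $\zeta$ is uniform and minimizes $E_V$. By a ground state we therefore mean a minimizer of $E_V$. The minimizers are unchanged if $V$ is replaced by $g(1+\lambda V)$ with $g,\lambda>0$. Hence any real numbers $v_F$ can be realized with positive scattering lengths.

Time reversal acts as $(T\zeta)_m=(-1)^m\zeta_{-m}^*$, and $T^2=1$. We call $u$ real if $Tu=u$. With $\Theta=\langle T\zeta|\zeta\rangle$, one has
\begin{equation}
E_W(\zeta)=1-|\langle{\bf F}\rangle|^2/f^2-|\Theta|^2 .
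\end{equation}
This vanishes on both ferromagnetic and polar states. That it is never negative is the inequality of Ref.\cite{Takahashi}.

{\em Ferromagnetic and Polar Ground States}: We first prove Statement {\bf (1)}. Shift and rescale $V$ so that $0\leq v_F\leq1$ and $\Delta=1$. Then $\gamma\leq1$ and $B\equiv C/f\geq25/\gamma^2$. Write ${\cal E}=E_{V+CW}$.

Choose the phase of $\zeta$ so that $\Theta\geq0$. The real and imaginary parts of $\zeta$ are then orthogonal, and
\begin{equation}
\zeta=u_1\cos\chi+iu_2\sin\chi,\qquad 0\leq\chi\leq\pi/4,
\end{equation}
with $u_1,u_2$ real and orthonormal. Put $\xi=(u_1+iu_2)/\sqrt2$, $x=\cos2\chi$, $\sigma=\sin2\chi$, and $\bar{\cal E}=[{\cal E}(u_1)+{\cal E}(u_2)]/2$.

Since the interaction commutes with time reversal, ${\cal E}(\zeta)$ is a combination of $\cos^4\chi$, $\sin^4\chi$ and $\cos^2\chi\sin^2\chi$. Fixing the three coefficients at $\chi=0,\pi/2,\pi/4$ gives
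\begin{eqnarray}
{\cal E}(\zeta)&=&{\cal E}(u_1)\cos^2\chi+{\cal E}(u_2)\sin^2\chi+\sigma^2[{\cal E}(\xi)-\bar{\cal E}] \label{id1}\\
&=&x^2\bar{\cal E}+\sigma^2{\cal E}(\xi)+\frac{x}{2}[{\cal E}(u_1)-{\cal E}(u_2)]. \label{id2}
\end{eqnarray}
The spinor $\xi$ has $\Theta=0$. Defining $z\geq0$ by $z^2=f(1-|\langle{\bf F}\rangle_\xi|^2/f^2)$, we have ${\cal E}(\xi)=E_V(\xi)+Bz^2$.

We need two estimates in terms of $z$. First, $f^2-{\bf F}_1\cdot{\bf F}_2$ vanishes in the channel $F=2f$ and is at least $4f-1$ in the other even channels. The weight of $\xi\otimes\xi$ outside $F=2f$ is thus at most $fz^2/(4f-1)\leq z^2/3$. Hence
\begin{equation}
{\cal E}(\xi)\geq e_{\rm fer}+(B-1/3)z^2\geq e_{\rm fer}+24z^2/\gamma^2 . \label{est1}
\end{equation}

Second, quantize the spin along $\langle{\bf F}\rangle_\xi$, and let $\xi_0$ be the normalized multiple of $|f\rangle$ closest to $\xi$. Then
\[
\|\xi-\xi_0\|^2\leq2(1-|\langle f|\xi\rangle|^2)\leq2(f-|\langle{\bf F}\rangle_\xi|)\leq2z^2 .
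\]
Write $\xi_0=(u_1^0+iu_2^0)/\sqrt2$ with $u_j^0$ real. Both $u_j^0$ have energy $e_{\rm cat}$, and $\sum_j\|u_j-u_j^0\|^2\leq4z^2$. Since $0\leq V\leq1$, the trace distance bound for the pair states gives
\[
|{\cal E}(u_j)-e_{\rm cat}|\leq\left(1-\langle u_j|u_j^0\rangle^4\right)^{1/2}\leq\sqrt2\,\|u_j-u_j^0\| .
\]
It follows that
\begin{equation}
|\bar{\cal E}-e_{\rm cat}|\leq2z,\qquad |{\cal E}(u_1)-{\cal E}(u_2)|\leq4z . \label{est2}
\end{equation}

Now let $\zeta$ be a ground state that is not polar, so that $\sigma>0$. Since ${\cal E}(\zeta)\leq e_{\rm pol}$, eq.(\ref{id1}) requires ${\cal E}(\xi)\leq\bar{\cal E}\leq1$. Thus $Bz^2\leq1$ and $z\leq\gamma/5$. Eqs.(\ref{est1}) and (\ref{est2}) then give $e_{\rm cat}-e_{\rm fer}\geq-2z>-\gamma$, so this difference equals $+\gamma$. Substituting in eq.(\ref{id2}),
\begin{equation}
{\cal E}(\zeta)-e_{\rm fer}\geq\frac{3\gamma}{5}x^2+\frac{24}{\gamma^2}\sigma^2z^2-2xz .
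\end{equation}
If $x^2\geq1/2$, the first term exceeds $2\gamma x/5\geq2xz$. If $x^2<1/2$, then $\sigma^2>1/2$, and the right side is at least $3\gamma x^2/5+12z^2/\gamma^2-2xz$. This quadratic form is positive definite. A ground state must therefore have $x=z=0$, which means that it is ferromagnetic. Comparing $e_{\rm fer}$ with $e_{\rm pol}$ completes the proof.

{\em Spin Distributions and Classical Energies}: Let $\Phi$ be a Borel function of the angle $\theta$ between two directions, with $0\leq\Phi\leq1$ and $\Phi(0)=1$. We quantize it with spin coherent states\cite{Lieb}:
\begin{equation}
V_\Phi=(2f+1)^2\int d{\bf n}\,d{\bf n}'\,\Phi(\theta)\,|{\bf n},{\bf n}'\rangle\langle{\bf n},{\bf n}'| .
\end{equation}
This operator is rotationally invariant and lies between 0 and 1. Its mean field energy is exactly
\begin{equation}
E_{V_\Phi}(\zeta)=I_\Phi[Q_\zeta],\qquad I_\Phi[\mu]\equiv\int\Phi(\theta)\,d\mu({\bf n})\,d\mu({\bf n}') .
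\end{equation}
Note that $|I_\Phi[Q]-I_\Phi[Q']|\leq\|Q-Q'\|_1$. If $\Phi(\theta)=\Phi(\pi-\theta)$, we regard $\Phi$ as a function of the angle $\theta\in[0,\pi/2]$ between two axes $\pm{\bf n}$ and $\pm{\bf n}'$. Three facts will be used.

\noindent{\bf A}: Call a finite set {\em admissible} if $\Phi<1$ for every pair of distinct members. A lower bound on $I_\Phi$ for distributions on admissible sets holds for all distributions.

This is the argument of Motzkin and Straus\cite{MS}. The empirical distribution of $J$ independent samples from $\mu$ has mean energy $(1-1/J)I_\Phi[\mu]+1/J$, so it suffices to consider finite supports. If $\Phi=1$ for two points of the support, the energy is linear under transfer of weight between them. One of them can then be emptied without raising the energy.

\noindent{\bf B}: Let ${\bf n}_1,\ldots,{\bf n}_J$ be pairwise more than $2\rho$ apart, with weights $w_a$ summing to 1. Put $\eta=e^{-f\rho^2/4}$ and suppose $6\sqrt J\,\eta<1$. Then the spinor $\zeta\propto\sum_a\sqrt{w_a}\,|{\bf n}_a\rangle$ satisfies
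\begin{equation}
\|Q_\zeta-Q'\|_1\leq6\sqrt J\,\eta ,
\end{equation}
where $Q'$ is a distribution with weight $w_a$ in the cap of radius $\rho$ about ${\bf n}_a$. If the points come in antipodal pairs of equal weight, $\zeta$ can be taken polar.

To see this, note that $\zeta\mapsto\sqrt{2f+1}\,\langle{\bf n}|\zeta\rangle$ is an isometry into $L^2(d{\bf n})$. The image of $|{\bf n}_a\rangle$ has weight $\cos^{4f+2}(\rho/2)\leq\eta^2$ outside its cap. Cutting it off there and normalizing moves it by at most $\sqrt2\,\eta$. The truncated functions are orthonormal, so their sum with coefficients $\sqrt{w_a}$ is a unit vector, whose squared modulus we call $Q'$. This vector is within $\sqrt{2J}\,\eta$ of the original sum. Normalizing that sum and passing to densities each cost a factor of two. For antipodal pairs, choose the phases so that $|{-\bf n}_a\rangle=T|{\bf n}_a\rangle$.

The same tail bound shows that the ferromagnet has $I_\Phi\geq1-2\eta^2$ whenever $\Phi=1$ for $\theta\leq2\rho$.

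\noindent{\bf C}: Let $f\geq2$ and $3/4\leq t\leq1$, and let $Y=\sum y_F{\cal P}_F$ with $|y_F|\leq1/16$. Then Statement {\bf (1)} applies to
\begin{equation}
H=V_\Phi+t(1-\Lambda)+Y+2^{17}fW . \label{H}
\end{equation}
Up to errors $\max|y_F|$, the competing energies are $e_{\rm fer}=I_\Phi[Q_{|f\rangle}]$ and $e_{\rm pol}=t+\min_{u\,{\rm polar}}I_\Phi[Q_u]$.

Indeed, the eigenvalues of $1-\Lambda$ lie in $[0,5/2]$, so $\Delta<4$ for the first three terms of $H$. The pair state of $(|f\rangle+|{-f}\rangle)/\sqrt2$ has at least half its weight in the channel $F=2f$. Hence $e_{\rm cat}-e_{\rm fer}\geq t-1/2-1/8\geq1/8$, and eq.(\ref{C}) holds.

{\em Hardness of the Ferromagnetic-Polar Decision}: It is NP-hard to decide whether a graph $G$ on vertices $1,\ldots,L$ has a clique, i.e.\ a set of pairwise joined vertices, of size $k\leq L$\cite{Karp}. By adding vertices joined to all others, we may assume $k\geq17$.

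We encode the edges of $G$ as differences of integers, as is done for circulant graphs\cite{CGV}. Take a prime $p$ with $L<p\leq2L$, and set
\begin{equation}
s_i=9p^2i+3p\,(i^2\bmod p)+(i^3\bmod p).
\end{equation}
A sum of three $s_i$ involves no carries, and so determines the first three power sums of the indices modulo $p$. By Newton's identities it determines the three indices. (Sets with this property go back to Ref.\cite{BC}.) In particular, different ordered pairs $i\neq j$ give different values of $s_i-s_j$. Put
\[
h=1/(90p^3),\qquad \delta=h/10 .
\]
Then $1/(15p)\leq h|s_i-s_j|\leq1/10$ for $i\neq j$.

Call two axes {\em close} if their angle is within $\delta$ of $h|s_i-s_j|$ for an edge $ij$ of $G$. Call them {\em transverse} if their angle is at least $\pi/2-\delta$. Define
\begin{equation}
\Phi_G=\left\{\begin{array}{cl}0&\mbox{for transverse axes,}\\ 1/5&\mbox{for close axes,}\\ 1&\mbox{otherwise.}\end{array}\right.
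\end{equation}

We claim that an admissible set is of one of three types:

(i) a set with no transverse pair;

(ii) three mutually transverse axes;

(iii) one axis transverse to a set $A$ of mutually close axes, where $A$ is labeled by a clique of $G$.

\noindent In type (iii), the labeling is such that the angle between the axes labeled $i$ and $j$ is within $\delta$ of $h|s_i-s_j|$.

To prove the claim, suppose the set contains a transverse pair. Two axes close to a third cannot be transverse. The set therefore splits into at least two classes, with close pairs inside each class and transverse pairs between classes. If all classes are single axes, there are at most three, since four mutually transverse unit vectors would have a nonsingular Gram matrix. This gives type (ii), or type (iii) with a single axis in $A$.

Otherwise some class $A$ contains two axes, at an angle $\theta\geq1/(16p)$. A unit vector transverse to both has a component of length at most $\delta/\sin(\theta/2)\leq48p\delta<1/(18p^2)$ in their plane. Any two such axes are less than $1/(16p)$ apart, and so cannot both belong to an admissible set. Hence there is exactly one axis outside $A$, which we take as the pole.

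The members of $A$ lie within $\delta$ of the equator. Their longitudes $\phi_a$ can be chosen so that each $\phi_a-\phi_b$ is within $3\delta$ of $h(s_i-s_j)$ for a unique oriented edge $(i,j)$. Fix a member $0$, and let $(i_a,j_a)$ be the edge for $\phi_a-\phi_0$. If $(i,j)$ is the edge for $\phi_a-\phi_b$, then $9\delta<h$ forces the exact relation
\[
s_{i_a}+s_{j_b}+s_j=s_{j_a}+s_{i_b}+s_i .
\]
The index triples on the two sides must coincide. So either $i_a=i_b$ and $(i,j)=(j_b,j_a)$, or $j_a=j_b$ and $(i,j)=(i_a,i_b)$.

Thus any two of the pairs $(i_a,j_a)$ agree in exactly one position. This position is the same for all of them: if $b$ shared the first entry with $a$, and $c$ the second, then $b$ and $c$ would share none. Label the member $0$ by the common entry, and each other member by its remaining entry. These labels form a clique, which proves the claim.

Type (i) has $I\geq1/5$, and type (ii) has $I\geq1/3$. In type (iii), let the pole have weight $w$, and let $w_1,\ldots,w_j$ be the relative weights within $A$. Then
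\begin{equation}
I=w^2+(1-w)^2X\geq\frac{X}{1+X},\qquad X=\frac15+\frac45\sum_aw_a^2\geq\frac15+\frac{4}{5j} . \label{X}
\end{equation}
The minimum over all weights is
\begin{equation}
b_j=\frac16+\frac{5}{9j+6}.
\end{equation}
It decreases with $j$, and it satisfies $b_{16}=1/5$ and $b_{k-1}-b_k\geq1/(2k^2)$.

Now take $H$ as in eq.(\ref{H}), with $\Phi=\Phi_G$ and
\begin{equation}
t=1-\frac{b_{k-1}+b_k}{2},\qquad f\geq8000\,h^{-2}\ln L,\qquad |y_F|\leq\beta\equiv\frac1{20L^2}. \label{par}
\end{equation}
With $\rho=\delta/2$ we have $\eta\leq L^{-5}$. Both errors in Fact {\bf B} are then below $\beta$ for $J\leq2k+2$. In particular, $1-2\beta\leq e_{\rm fer}\leq1+\beta$. Two cases arise.

\noindent{\bf I}: $G$ has no clique of size $k$. By Fact {\bf A}, every distribution has $I\geq b_{k-1}$. Hence $e_{\rm pol}\geq t+b_{k-1}-\beta\geq1+4\beta$, and the ground state is ferromagnetic.

\noindent{\bf II}: $G$ has a clique of size $k$. Place equatorial axes at the longitudes $hs_i$ of its vertices and add the pole. Give them the weights that attain $b_k$, split equally between the two ends of each axis. Fact {\bf B} yields a polar state with $I\leq b_k+\beta$. Hence $e_{\rm pol}\leq t+b_k+2\beta\leq1-3\beta$, and the ground state is polar.

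It remains to check that the scattering lengths can be computed in polynomial time. The smallest $f$ allowed by eq.(\ref{par}) is $O(L^6\ln L)$. Taking the trace of ${\cal P}_FV_\Phi$ gives the eigenvalue
\begin{equation}
\frac{(2f+1)^2}{2(2F+1)}\int_0^\pi d\theta\,\sin\theta\,\Phi(\theta)\sum_m
\langle F,f+m|f,f;f,m\rangle^2{2f\choose f+m}
\cos^{2f+2m}\frac\theta2\,\sin^{2f-2m}\frac\theta2 .
\end{equation}
The squared Clebsch-Gordan coefficients are rational and computable in polynomial time. We are thus integrating an explicit polynomial in $\cos\theta$ over $O(L^2)$ intervals, which can be done to the required accuracy in polynomial time.

The eigenvalues $H_F$ of $H$ obey $|H_F|\leq2^{19}f^2$. Choose $a_F\propto1+\lambda H_F$, with $1/\lambda=200\cdot2^{19}f^2$ and $Y=0$. These lengths lie within half a percent of a common value. Relative changes of up to $2f^{-3}$ amount to a perturbation with $|y_F|\leq600\cdot2^{19}/f<\beta$. This covers both rounding and the stated tolerance, and the first part of Statement {\bf (2)} follows.

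The hardness persists for $N$ Bosons in one spatial mode, treated exactly. By the quantum de Finetti theorem\cite{CKMR}, the two-body density matrix of any state of $N$ spin-$f$ Bosons is within $8(2f+1)/N$, in trace norm, of a mixture of states $\zeta\otimes\zeta$. In any such state, the pair energy for an interaction $H'$ is therefore at least its mean field minimum minus $8(2f+1)\|H'\|/N$.

The conclusions of cases {\bf I} and {\bf II} also hold for $H'=H\pm\beta\Lambda/2$, since this only shifts $t$ by $\beta/2$. An exact ground state of $\sum_{i<j}H_{ij}$ has pair energy at most $\min E_H$. Using the upper sign in case {\bf I} and the lower sign in case {\bf II}, we find that $\langle\Lambda\rangle\geq1-O(f^3L^2/N)$ and $\langle\Lambda\rangle\leq O(f^3L^2/N)$ respectively. The total spin obeys $\langle{\bf S}^2\rangle=Nf(f+1)+N(N-1)f^2\langle\Lambda\rangle$. For $N\geq f^4$, the ratio $\langle{\bf S}^2\rangle/(Nf)^2$ thus tends to 1 in case {\bf I} and to 0 in case {\bf II}.

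{\em The Number of Ground States}: Take $L=4k$ with $k\geq22$. Divide the vertices into $k$ blocks of four, and consider sets $S$ with one vertex in each block. By Hoeffding's inequality, at most a fraction $e^{-k/8}$ of them share more than $k/2$ vertices with a given one. A greedy choice thus yields at least $e^{k/8}$ sets with pairwise intersections of size at most $k/2$.

For each such $S$, let $\Phi_S$ be the kernel of the graph whose edges are all pairs in $S$, and write $I_S$ for its energy. By case {\bf II} with $Y=0$, the corresponding ground states are polar. Let $Q_S$ be the spin distribution of one of them. It has $I_S[Q_S]\leq b_k+\beta$.

For two of the sets, consider the kernel $(1-1/k)\Phi_S+\Phi_{S'}/k$. Its admissible sets are those of the union of the two graphs. In type (iii), $A$ is therefore labeled by a subset of $S$ or of $S'$. A close pair now costs at least $1/5+4/(5k)$, unless both labels lie in $S\cap S'$. The relative weight $\omega$ of $S\cap S'$ satisfies $\omega^2\leq(k/2)\sum w_a^2$, and $\sum w_a^2\geq1/k$. The quantity $X$ in eq.(\ref{X}) is now bounded by
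\[
X\geq\frac15+\frac45\left[\sum w_a^2+\frac{1-\sum w_a^2-\omega^2}{k}\right]
\geq\frac15+\frac45\cdot\frac{3/2-1/k}{k}\geq\frac15+\frac45\cdot\frac{4}{3k}.
\]
Since $b_{3k/4}\leq1/5$, Fact {\bf A} shows that every distribution has
\[
(1-1/k)I_S+I_{S'}/k\geq b_{3k/4}\geq b_k+1/(6k).
\]
Applying this to $Q_S$ gives
\begin{equation}
I_{S'}[Q_S]-I_{S'}[Q_{S'}]\geq1/6-k\beta>1/7 .
\end{equation}
Since $I_{S'}$ is rotationally invariant, $\|Q_S-Q_{S'}\|_1>1/7$ for every relative orientation. Taking the largest $k$ allowed by eq.(\ref{par}) gives eq.(\ref{count}).

{\em Ground States of Arbitrary Shape}: For a fixed number of classical particles, Cohn and Kumar determined which configurations can be stabilized by potential wells\cite{CK}. Here neither the number of points nor their weights is fixed, and one distance may be used many times. We control this with four-point determinants, as in the reconstruction of points from unlabeled distances\cite{BK}. Points and axes are treated together, the latter being used when $\mu_0$ is even.

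Choose $k\geq8$ points (or axes) ${\bf n}_i$ whose uniform distribution is within $\epsilon/2$ of $\mu_0$. Take their stereographic coordinates to be algebraically independent over the rationals. The numbers $x_{ij}={\bf n}_i\cdot{\bf n}_j$ then have distinct absolute values, all different from 0 and 1. Any rational polynomial relation among them holds for all configurations of $k$ unit vectors.

No relation involves six or fewer of the $x_{ij}$, unless they are the six edges of a tetrahedron. Indeed, any other graph with at most six edges can be built by adding vertices joined to at most two earlier ones. The scalar products of a generic unit vector with two others can be varied independently, so the $x_{ij}$ of such a graph fill an open set.

Call two points {\em linked} if their scalar product is one of the $x_{ij}$, up to sign in the case of axes. We give such a pair the label $ij$. Four mutually linked points have a vanishing Gram determinant. This is a polynomial in at most six of the $x_{ij}$, and it is nonzero because its constant term is 1. The six labels must therefore be distinct and form a tetrahedron. Hence no label is repeated in a mutually linked set of four or more points, and such a set has at most $k$ members.

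If it has exactly $k$ members ${\bf m}_a$, the labeling is a bijection of edges that preserves tetrahedra. It then preserves triangles, which are the three-edge intersections of two tetrahedra. It therefore preserves adjacency of edges. It also preserves stars, since these are the sets of $k-1\geq4$ mutually adjacent edges. After renumbering, we thus have ${\bf m}_a\cdot{\bf m}_b=\kappa_{ab}x_{ab}$ with $\kappa_{ab}=\pm1$.

The Gram relation for $a,b,c,d$ holds for all configurations, and in particular when ${\bf n}_a={\bf n}_b={\bf n}_c\perp{\bf n}_d$. There it reads $\kappa_{ab}\kappa_{bc}\kappa_{ca}=1$. Replacing ${\bf m}_a$ by $\kappa_{1a}{\bf m}_a$ for $a\neq1$ removes all signs. The set is therefore an image of $\{{\bf n}_i\}$ under $O(3)$. Any $k-1$ of its members determine their own labels, and hence the isometry and the remaining member.

Let $\Phi_0$ be 0 on linked pairs and 1 otherwise. Fact {\bf A} gives $I_{\Phi_0}\geq1/k$. Suppose $\mu$ attains this value. Varying $\mu$ by a point mass shows that the set not linked to a given point has measure at least $1/k$. Integrating over $\mu$ shows that this measure is exactly $1/k$ for $\mu$-almost every point.

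We can thus choose $k-1$ mutually linked points of this kind, one after another. The set linked to all of them has measure at least $1/k$, and we have just seen that it is a single point. Being an atom of $\mu$, that point is also of the same kind. Exchanging its role with each of the others shows that all $k$ points have weight at least $1/k$. So $\mu$ is uniform on a copy of $\{{\bf n}_i\}$.

Next, let $\Phi_\delta$ vanish when the angle is within $\delta$ of a linking angle, and equal 1 otherwise. For small enough $\delta$, any $\mu$ with $I_{\Phi_\delta}[\mu]\leq1/k+\delta$ is within $\epsilon/2$ of a copy of the uniform distribution on $\{{\bf n}_i\}$. If not, take counterexamples with $\delta\to0$ and a weak limit $\mu$. The zero sets of the $\Phi_\delta$ are closed and decrease to that of $\Phi_0$. Hence $I_{\Phi_0}[\mu]\leq1/k$, contradicting the preceding result.

Fix such a $\delta<1/100$, smaller also than half of every linking angle. By Fact {\bf B} with $\rho=\delta/2$, for all large $f$ some spinor has $I_{\Phi_\delta}\leq1/k+\delta/2$. Every ground state of $V_{\Phi_\delta}+Y$ with $|y_F|<\delta/4$ then has $I_{\Phi_\delta}\leq1/k+\delta$. This is the required open set of interactions.

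For even $\mu_0$ the trial spinor is polar, and we use eq.(\ref{H}) with $t=3/4$. Then $e_{\rm pol}\leq7/8+\delta<e_{\rm fer}$ for large $f$. The ground states are therefore polar, and they obey the same bound on $I_{\Phi_\delta}$.

Finally, choose $\mu_0$ with no symmetry in $O(3)$. By compactness, when $\epsilon$ is small every symmetry of $Q_\zeta$ is close to the identity. These symmetries form a group, and a small neighborhood of the identity contains no nontrivial subgroup. Time reversal acts on $Q_\zeta$ as inversion. Hence no rotation, with or without time reversal, maps $\zeta$ to a multiple of itself, apart from the identity.

The same argument with an even $\mu_0$ gives polar ground states with no rotational symmetry. Their orbit is $U(1)\times SO(3)$, with fundamental group $Z\times Z_2$, so their vortices carry only integer circulation. Complete symmetry breaking has been reported for a mixture of spin-1 and spin-2 atoms\cite{mixture}. Our result shows that it occurs for a single species, so the search of Ref.\cite{KU} cannot find all ground states at large $f$.

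This completes the proofs of Statements {\bf (1)} to {\bf (3)}. The first holds at every integer spin. The other two are asymptotic, and our constants place them far beyond the spins of real atoms. We have not determined the smallest $f$ with a completely asymmetric ground state, and we do not claim that the exponent $1/6$ is optimal. Dipolar forces, which matter for chromium, erbium and dysprosium, are not included in the model.

\end{document}
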